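\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\qsd}{\mathfrak{m}}
\newcommand{\vp}{\mathfrak{u}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\mathrm{TV}}

\begin{document}

\title{On the logarithmic time scale of quasi-stationarity for multitype birth-and-death processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population with $d$ interacting types, modelled by a birth-and-death process on $\Z_+^d$ with a large scaling parameter $K$. The origin is absorbing, and the limiting differential equation has an attracting fixed point inside the orthant. Chazottes, Collet and M\'el\'eard proved that the process conditioned on survival converges in total variation to a unique quasi-stationary distribution, exponentially fast on the time scale $\log K$ and uniformly in the initial law. We give a short, self-contained proof of this theorem, for locally Lipschitz rates. A Lyapunov function of product form brings the process from the vicinity of the origin to the vicinity of the fixed point in one step. There, completing a square compares it with a symmetric random walk. The pigeonhole principle then controls the effect of conditioning. The other three theorems of these authors, on the mean time to extinction, the unconditioned law and the spectral gap, follow quickly.

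\medskip
\noindent\textbf{Keywords}: quasi-stationary distribution, density-dependent Markov process, population ecology, Lyapunov functions, Dobrushin coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

An isolated population with limited resources eventually dies out, yet a large one may look stationary for a very long time beforehand. Quasi-stationary distributions (qsd) describe this apparent equilibrium. They are relevant when the population approaches them much faster than it goes extinct, so one needs to know how both times depend on the size of the population.

In the model studied here the state $n\in\Z_+^d$ lists the numbers of individuals of $d$ types. Births and deaths of type $j$ occur at rates $KB_j(n/K)$ and $KD_j(n/K)$, where $K$ is large. The vector field $B-D$ repels from the origin and attracts towards an interior fixed point $x^*$. The main theorem of Chazottes, Collet and M\'el\'eard \cite[Theorem 3.1]{ccm} says that, whatever the initial law, the process conditioned on survival is close to its qsd after a time of order $\log K$. They also show that the mean time to extinction is exponential in $K$, and they describe the unconditioned law and the top of the spectrum.

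We give a simpler proof of the main theorem (Theorem \ref{thm:main} below), and recover the other three results from it (Theorems \ref{thm:rate}--\ref{thm:spectrum}). The guiding picture is that of \cite{ccm}: the process gets within distance of order $\sqrt K$ of $Kx^*$, where it resembles a symmetric random walk. Three things must be proved, and each is proved here by a different argument.

The first is that the process is near $Kx^*$ after a time of order $\log K$, with probability bounded below. The squared distance to $Kx^*$ is a Lyapunov function, but its rate of decay degenerates at the origin. In \cite{ccm} the process is followed through a chain of about $\log K$ annuli, with separate arguments near the origin and after arrival. We multiply the squared distance by a small negative power of a weighted population size. The product decays at a constant rate (Lemma \ref{lem:lyap}).

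The second is that two copies of the process started near $Kx^*$ have overlapping laws at time $1$. In \cite{ccm} this comes from a pointwise lower bound on transition probabilities, which requires a sum over paths, the local limit theorem, Fourier estimates and a section of eight sublemmas. We do not prove such a bound, and do not need it. We observe instead that, up to a constant, the probability of ending in a set is at least the \emph{square} of the corresponding probability for a killed random walk. This is the computation \eqref{eq:square}.

The third is that survival probabilities from different states are comparable at all times. In \cite{ccm} this takes four further lemmas, including estimates of hitting times of single points. We show that it follows from the first two facts by the pigeonhole principle (Lemma \ref{lem:abstract}).

The proof in \cite{ccm} concludes with the criterion of Champagnat and Villemonais \cite{cv}. We do not invoke that criterion, but the second step of Lemma \ref{lem:abstract} is the contraction argument behind its two-point version, Assumption (A$'$) of \cite{cv}; see also Del Moral and Guionnet \cite{dg}. The construction of the eigenfunction in Section \ref{sec:spectrum} also follows \cite{cv}. The computation \eqref{eq:square} is an infinitesimal form of the familiar combination of Girsanov's formula with H\"older's inequality, used for Harnack inequalities in \cite{atw}. The principle that mixing faster than absorption yields convergence to a qsd appears in \cite{fm,ct}. The conditions there involve the supremum or the oscillation of the absorption rate, which need not be small in our model.

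Several other works deal with the same time scales. The case $d=1$ was treated by spectral methods in \cite{ccm1}. Barbour and Pollett \cite{bp} approximate density-dependent processes by the equilibrium of a modified chain, after a time polynomial in $K$. Barbour, Brightwell and Luczak \cite{bbl} prove a sharp cutoff towards such an equilibrium at a time of order $\log K$. Their theorem concerns the unconditioned process, with $C^1$ rates and initial densities in a compact subset of the basin of attraction, so it does not contain Theorem \ref{thm:main}. The recent paper \cite{cmm} takes the results of \cite{ccm} as an input. We know of no earlier proof of Theorem \ref{thm:main} for general $d$ other than the original one.

Section \ref{sec:setting} gives the hypotheses and Section \ref{sec:results} the statements. The whole proof of the main theorem is in Sections \ref{sec:prep} and \ref{sec:main}. Sections \ref{sec:rate} and \ref{sec:spectrum} derive the other three theorems.

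\section{Setting and assumptions}\label{sec:setting}

We write $\|x\|$ for the Euclidean norm, $|x|$ for the $\ell^1$-norm and $\langle\cdot,\cdot\rangle$ for the scalar product of $\R^d$. The canonical basis is $e_1,\dots,e_d$, and $E=\Z_+^d\setminus\{0\}$.

\subsection{The vector fields}

Let $B,D:\R_+^d\to\R_+^d$ and $F=B-D$. We assume the following throughout.
\begin{itemize}
\item[(H1)] $B$ and $D$ are locally Lipschitz, $B(0)=D(0)=0$, $D(x)\neq0$ for $x\ne0$, and $D_j(x)=0$ whenever $x_j=0$.
\item[(H2)] There is $x^*\in(0,\infty)^d$ such that $B_j(x^*)=D_j(x^*)>0$ for every $j$.
\item[(H3)] There are $\beta>0$ and $R>|x^*|$ such that
\[
\langle F(x),x-x^*\rangle\le-\beta\|x\|\,\|x-x^*\|^2\qquad\text{whenever }|x|<R.
\]
\item[(H4)] There is $L\in(|x^*|,R)$ such that $|B(x)|\le\frac12|D(x)|$ whenever $|x|>L$.
\item[(H5)] The function $D_{\min}(s)=\inf_{|x|=s}|D(x)|$ is monotone for large $s$, and $\int_1^\infty \dd s/D_{\min}(s)<\infty$.
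\end{itemize}
One more hypothesis is used, only for the lower bound in Theorem \ref{thm:rate}.
\begin{itemize}
\item[(H6)] There is $\xi>0$ such that $|D(x)|\ge\xi|x|$ for all $x$.
\end{itemize}

\begin{remark}
All of these follow from the standing assumptions of \cite[Section 2.1]{ccm}. They are listed there, except for (H6) and the positivity in (H2). These two are consequences of hypothesis (H7) of that paper, which asks that $D_j(x)\ge\xi\max_i x_i$ for all $j$ and $x$. Read literally, that hypothesis is incompatible for $d\ge2$ with the vanishing of $D_j$ on $\{x_j=0\}$, so we keep only the two consequences. Both are used in the original proof, and both hold in the example of \cite{ccm},
\[
B_j(x)=\lambda|x|,\qquad D_j(x)=x_j(\mu+\kappa|x|),\qquad \lambda>\mu/d>0,\quad\kappa>0.
\]
\end{remark}

\subsection{The process and Dynkin's inequality}

The letter $v$ ranges over the $2d$ jumps $\pm e_j$. Put $q_{e_j}=B_j$, $q_{-e_j}=D_j$ and $\nabla_vf(n)=f(n+v)-f(n)$. Given a state $n$, we always write $x=n/K$. The process $N=N^K$ on $\Z_+^d$ has generator
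\[
\gen f(n)=K\sum_v q_v(x)\,\nabla_vf(n).
\]
By (H1), jumps out of $\Z_+^d$ have rate zero and the origin is absorbing. By (H4), the generator applied to $n\mapsto|n|$ is bounded above, so there is no explosion. We write $\PP_n$ and $\PP_\mu$ for the law of $N$ started from a state $n$ or a distribution $\mu$, and $T_A=\inf\{t\ge0:N(t)\in A\}$. The extinction time is $T_0=T_{\{0\}}$. The killed semigroup is
\[
P_t(n,y)=\PP_n(N(t)=y),\qquad n,y\in E.
\]

Let $f,g\ge0$ be functions and $r\ge0$ a number such that $\gen f\le r-g$ outside $A$. Dynkin's formula on finite sets and Fatou's lemma give
\begin{equation}\label{eq:dynkin}
\EE_n\big[f(N(t\wedge T_A))\big]+\EE_n\Big[\int_0^{t\wedge T_A}g(N(s))\,\dd s\Big]\le f(n)+rt .
\end{equation}

Constants never depend on $K$, on time or on the state. The letter $C$ denotes a positive constant whose value may change from one occurrence to the next.

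\section{Statements of the results}\label{sec:results}

The following are Theorems 3.1--3.4 of \cite{ccm}; the first and the third are stated there with an additional factor $2$. We set $\|\mu-\nu\|_{\tv}=\sup_A|\mu(A)-\nu(A)|$. A probability measure $\qsd$ on $E$ is a qsd if $\PP_\qsd(N(t)\in\cdot\mid t<T_0)=\qsd$ for all $t\ge0$.

\begin{theorem}\label{thm:main}
There are constants $K_0>1$, $c\in(0,1)$ and $0<a<b<\infty$ with the following property. For every $K\ge K_0$ the process has a unique qsd $\qsd_K$, and there is $t_0(K)\in(a\log K,b\log K)$ such that
\[
\big\|\PP_\mu\big(N(t)\in\cdot\mid t<T_0\big)-\qsd_K\big\|_{\tv}\le(1-c)^{\lfloor t/t_0(K)\rfloor}
\]
for all $t\ge0$ and all probability measures $\mu$ on $E$.
\end{theorem}

By quasi-stationarity, the positive nonincreasing function $t\mapsto\PP_{\qsd_K}(t<T_0)$ is multiplicative. Hence there is $\lambda_0=\lambda_0(K)\ge0$ such that
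\begin{equation}\label{eq:lambda}
\qsd_KP_t=\e^{-\lambda_0t}\,\qsd_K,\qquad t\ge0.
\end{equation}
The mean time to extinction from the qsd is $1/\lambda_0$. It is exponentially large.

\begin{theorem}\label{thm:rate}
There is $d_2>0$ such that $\lambda_0(K)\le\e^{-d_2K}$ for large $K$. Under \textup{(H6)}, there is also $d_1>d_2$ such that $\lambda_0(K)\ge\e^{-d_1K}$ for large $K$.
\end{theorem}

The last two results involve the rate
\[
\omega=\omega(K)=\frac{-\log(1-c)}{t_0(K)}\ge\frac{-\log(1-c)}{b\log K}.
\]
The first of them describes the process without conditioning.

\begin{theorem}\label{thm:mixture}
There are constants $C,\eta'>0$ and, for large $K$, numbers $p_K(n)\in(c,1]$ such that for all $n\in E$ and $t\ge0$,
\begin{multline*}
\big\|\PP_n(N(t)\in\cdot)-\e^{-\lambda_0t}p_K(n)\,\qsd_K-\big(1-\e^{-\lambda_0t}p_K(n)\big)\delta_0\big\|_{\tv}\\
\le\e^{-\eta'K}\e^{-\lambda_0t}+C\e^{-\omega t}.
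\end{multline*}
\end{theorem}

The second shows that the spectral gap is at least of order $1/\log K$.

\begin{theorem}\label{thm:spectrum}
For large $K$ there is a function $\vp_K$ on $E$ such that
\[
P_t\vp_K=\e^{-\lambda_0t}\vp_K\quad(t\ge0),\qquad \qsd_K(\vp_K)=1,\qquad c<\vp_K\le1+\e^{-\eta'K}.
\]
The resolvent of $(P_t)$ on $\ell^\infty(E)$ is meromorphic in $\{\Re z>-\omega\}$. Its only pole there is $-\lambda_0$, which is simple, with residue $f\mapsto\qsd_K(f)\,\vp_K$. The spectral gap is thus at least $\omega-\lambda_0\ge\omega-\e^{-d_2K}$.
\end{theorem}

\section{Two preparatory lemmas}\label{sec:prep}

\subsection{Lyapunov functions}

We work in the finite set $\Omega=\{n\in\Z_+^d:0<|n|<RK\}$. For parameters $\alpha>0$ and $0<\theta\le1$, define on $\Z_+^d$
\[
V(n)=\frac{\|n-Kx^*\|^2}{K},\qquad \ell(n)=\alpha\langle n,x^*\rangle,\qquad G(n)=\Big(\frac{K}{1+\ell(n)}\Big)^{\theta},
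\]
and
\[
W(n)=V(n)\,G(n),\qquad \psi(n)=\e^{-\ell(n)}+2^{|n|-RK}.
\]
The function $W$ will bring the process close to $Kx^*$, and $\psi$ will keep it in $\Omega$.

\begin{lemma}\label{lem:lyap}
One can choose $\alpha$, $\theta$ and constants $\gamma,\eta,C>0$ such that, for large $K$, the following hold on $\Omega$:
\[
C^{-1}V\le W\le CK^2,\qquad \gen W\le-\gamma W+C,\qquad \gen\psi\le\e^{-2\eta K}.
\]
\end{lemma}

\begin{proof}
Let $n\in\Omega$. For any fixed $\alpha$ and $\theta$ we have $V\le CK$ and $C^{-1}\le G\le K$, which gives the first claim. By (H1), $\sum_vq_v(x)\le C\|x\|$. Since $\nabla_vV=2\langle x-x^*,v\rangle+1/K$, hypothesis (H3) gives
\begin{equation}\label{eq:V}
\gen V=2K\langle F(x),x-x^*\rangle+\sum_vq_v(x)\le-2\beta\|x\|\,V+C.
\end{equation}
The same hypothesis shows that $\ell$ tends to grow near the origin:
\[
\langle F(x),x^*\rangle\ge\beta\|x\|\,\|x-x^*\|^2+\langle F(x),x\rangle\ge\beta\|x^*\|^2\|x\|-C\|x\|^2.
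\]
Writing $\ell(v)=\alpha\langle v,x^*\rangle$, we deduce that, with $C$ independent of $\alpha$,
\[
I(n):=K\sum_vq_v(x)\big(-\ell(v)+2\ell(v)^2\big)\le\alpha\|n\|\big(-\beta\|x^*\|^2+C\|x\|+C\alpha\big).
\]
Fix $\alpha$ so small that $C\alpha\le\frac12\beta\|x^*\|^2$ and $|\ell(v)|\le\frac12$ for all $v$. Then there are $\gamma_0,C_0>0$ such that
\begin{equation}\label{eq:I}
I(n)\le\|n\|\big(-\gamma_0+C_0\|x\|\big).
\end{equation}

\emph{The function $W$.} Put $y=\ell(v)/(1+\ell(n))$, so that $|y|\le\frac12$. By concavity of $s\mapsto s^\theta$,
\[
\frac{\nabla_vG}{G}=(1+y)^{-\theta}-1\le\theta\Big(\frac1{1+y}-1\Big)\le\theta(-y+2y^2)\le\theta\,\frac{-\ell(v)+2\ell(v)^2}{1+\ell(n)}.
\]
All the coordinates of $x^*$ are positive, so $\|n\|/(1+\ell(n))$ lies between two positive constants on $E$. Thus \eqref{eq:I} gives $\gen G\le\theta(-\gamma_1+C_1\|x\|)G$, with $\gamma_1,C_1>0$ independent of $\theta$. Taking $\theta=\min(1,2\beta/C_1)$ and $\gamma=\theta\gamma_1/2$, we get
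\begin{equation}\label{eq:G}
\gen G\le\big(-2\gamma+2\beta\|x\|\big)G.
\end{equation}
Now
\[
\gen W=G\,\gen V+V\gen G+K\sum_vq_v(x)\,\nabla_vV\,\nabla_vG.
\]
The last term is at most $CG$, because $K\sum_vq_v(x)\le C\|n\|$, $|\nabla_vV|\le C$ and $|\nabla_vG|\le2|y|G\le CG/\|n\|$. The terms containing $\|x\|$ in \eqref{eq:V} and \eqref{eq:G} cancel, and for some constant $C_2$ we are left with
\[
\gen W\le-2\gamma W+C_2G=-\gamma W+(C_2-\gamma V)\,G.
\]
The last term is negative unless $V\le C_2/\gamma$. In that case $\|x-x^*\|\le C/\sqrt K$, so $\ell(n)\ge K/C$ and $G\le C$ for large $K$. This proves the second claim.

\emph{The function $\psi$.} Since $\e^{-s}-1\le-s+2s^2$ for $|s|\le\frac12$,
\[
\gen\psi(n)\le\e^{-\ell(n)}I(n)+2^{|n|-RK}K\big(|B(x)|-\tfrac12|D(x)|\big).
\]
By \eqref{eq:I} the first term can be positive only if $\|x\|>\gamma_0/C_0$, and then it is at most $CK\e^{-K/C}$. By (H4) the second can be positive only if $|x|\le L$, and then it is at most $CK2^{-(R-L)K}$. The third claim follows.
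\end{proof}

\subsection{A lemma on conditioning}

In this subsection $(P_t)_{t\ge0}$ may be any sub-Markov semigroup on a countable set $E$. Let $h_t=P_t\un$ be the survival probability, which is nonincreasing in $t$. For a probability measure $\mu$, let $\Phi_t(\mu)=\mu P_t/\mu(h_t)$ be the law at time $t$ conditioned on survival.

The \emph{overlap} of two measures $\mu,\nu$ on $E$ is $\sum_y\mu(y)\wedge\nu(y)$. We recall Dobrushin's inequality \cite{dob}: if any two rows of a Markov kernel $Q$ have overlap at least $c$, then $\|\mu Q-\nu Q\|_{\tv}\le(1-c)\|\mu-\nu\|_{\tv}$ for all probability measures $\mu,\nu$. (Any two rows are at distance at most $1-c$; average over an optimal coupling of $\mu$ and $\nu$.)

\begin{lemma}\label{lem:abstract}
Let $t_0>0$, let $\eps,p\in(0,1)$, and let $k\ge1$ be an integer with $(1-\eps/2)^k\le p$. Assume that for all $n,n'\in E$,
\begin{gather}
\sum_{y\in E}P_{t_0}(n,y)\wedge P_{t_0}(n',y)\ge\eps,\tag{C1}\label{C1}\\
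h_{kt_0}(n)\ge p.\tag{C2}\label{C2}
\end{gather}
Put $c_0=p\eps/2$ and $c=c_0\eps$. Then
\begin{equation}\label{eq:harnack}
\inf_Eh_t\ge c_0\sup_Eh_t>0\qquad\text{for all }t\ge0.
\end{equation}
Moreover there is a unique qsd $\qsd$, and $\|\Phi_t(\mu)-\qsd\|_{\tv}\le(1-c)^{\lfloor t/t_0\rfloor}$ for all $\mu$ and $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: survival probabilities.} Let $M_t=\sup_Eh_t$. By \eqref{C2},
\[
h_{t+kt_0}=P_th_{kt_0}\ge p\,h_t.
\]
Hence $h_t>0$ for all $t$, and $M_{t+kt_0}\ge pM_t\ge(1-\eps/2)^kM_t$. By the pigeonhole principle, one of the $k$ times $s=t,t+t_0,\dots,t+(k-1)t_0$ satisfies
\[
M_{s+t_0}\ge(1-\eps/2)M_s.
\]
On the other hand, \eqref{C1} gives for all $n,n'$
\[
h_{s+t_0}(n')-h_{s+t_0}(n)\le\sum_y\big(P_{t_0}(n',y)-P_{t_0}(n,y)\big)^+\,h_s(y)\le(1-\eps)M_s.
\]
Taking the supremum over $n'$, we find $h_{s+t_0}(n)\ge\frac\eps2M_s$. Since $h_t\ge h_{s+t_0}$ and $M_s\ge M_{t+kt_0}\ge pM_t$, this proves \eqref{eq:harnack}.

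\emph{Step 2: contraction.} Consider the Markov kernels
\[
Q_{r,s}(n,y)=P_r(n,y)\,\frac{h_s(y)}{h_{r+s}(n)},\qquad r,s\ge0.
\]
By \eqref{eq:harnack} we have $Q_{t_0,s}\ge c_0P_{t_0}$, so any two rows of $Q_{t_0,s}$ have overlap at least $c$. Let $r=t-\lfloor t/t_0\rfloor t_0$ and $\tilde\mu(n)=\mu(n)h_t(n)/\mu(h_t)$. The factors $h$ telescope, so that
\[
\Phi_t(\mu)=\tilde\mu\;Q_{t_0,t-t_0}\,Q_{t_0,t-2t_0}\cdots Q_{t_0,r}\;Q_{r,0}.
\]
Dobrushin's inequality now gives, for all probability measures $\mu$ and $\nu$,
\begin{equation}\label{eq:contract}
\|\Phi_t(\mu)-\Phi_t(\nu)\|_{\tv}\le(1-c)^{\lfloor t/t_0\rfloor}.
\end{equation}
Since $\Phi_{t+s}=\Phi_t\circ\Phi_s$, the choice $\nu=\Phi_s(\mu)$ shows that $\Phi_t(\mu)$ is Cauchy as $t\to\infty$. Each $\Phi_s$ is continuous in total variation and therefore fixes the limit $\qsd$. Thus $\qsd$ is a qsd. Taking $\nu=\qsd$ in \eqref{eq:contract} gives the estimate, and uniqueness follows.
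\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Reduction to two estimates}

For $\rho>0$ let
\[
\Delta_\rho=\big\{n\in\Z^d:\|n-Kx^*\|\le\rho\sqrt K\big\}.
\]
For fixed $\rho$ and large $K$, this set is contained in $\Omega$. The first estimate places the process in such a ball.

\begin{lemma}\label{lem:local}
There are constants $a,\rho,\eta>0$ and $p\in(0,1)$ such that, for large $K$,
\[
\PP_n\big(N(t)\in\Delta_\rho\big)\ge p\qquad\text{for all }n\in E\text{ and }a\log K\le t\le\e^{\eta K}.
\]
\end{lemma}

The second says that no set separates the laws at time $1$ started from two points of the ball.

\begin{lemma}\label{lem:overlap}
For every $\rho>0$ there is $\eps_1\in(0,1)$ such that, for large $K$, all $n,n'\in\Delta_\rho$ and all $A\subset E$,
\[
\PP_n\big(N(1)\in A\big)+\PP_{n'}\big(N(1)\in E\setminus A\big)\ge\eps_1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
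Take $a,\rho,\eta,p$ from Lemma \ref{lem:local}, and then $\eps_1$ from Lemma \ref{lem:overlap}. Set $t_0=1+a\log K$, $b=a+1$ and $\eps=p\eps_1$. For $n,n'\in E$ and $A\subset E$, the Markov property at time $a\log K$ gives
\[
P_{t_0}(n,A)+P_{t_0}(n',E\setminus A)\ge p\min_{y\in\Delta_\rho}P_1(y,A)+p\min_{y\in\Delta_\rho}P_1(y,E\setminus A)\ge\eps.
\]
For $A=\{y:P_{t_0}(n,y)\le P_{t_0}(n',y)\}$, this is \eqref{C1}. Next, fix an integer $k$ with $(1-\eps/2)^k\le p$. For large $K$ we have $a\log K\le kt_0\le\e^{\eta K}$, so Lemma \ref{lem:local} gives \eqref{C2}. Lemma \ref{lem:abstract} yields the theorem with $c=p\eps^2/2$, which does not depend on $K$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

Let $\alpha,\gamma,\eta$ be as in Lemma \ref{lem:lyap}. Define $p$ by $1-4p=\exp(-\alpha\min_jx_j^*)$, and let $\sigma$ be the exit time from $\Omega$.

Suppose first that $0<|n|\le LK$ and $\frac2\gamma\log K\le t\le\e^{\eta K}$. Since $\psi\ge1$ outside $\Omega$, inequality \eqref{eq:dynkin} gives, for large $K$,
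\[
\PP_n(\sigma\le t)\le\psi(n)+t\,\e^{-2\eta K}\le1-4p+2^{-(R-L)K}+\e^{-\eta K}\le1-3p.
\]
Let $\phi(s)=\EE_n[W(N(s))\un_{\{s<\sigma\}}]$. On the finite set $\Omega$ we have $\gen(W\un_\Omega)\le\gen W$, because $W\ge0$. The forward equation of the process killed at $\sigma$ therefore gives $\phi'\le-\gamma\phi+C$, whence $\phi(t)\le CK^2\e^{-\gamma t}+C/\gamma$. This is bounded by a constant. Since $V\le CW$ on $\Omega$, Markov's inequality gives
\[
\PP_n\big(t<\sigma,\ V(N(t))>\rho^2\big)\le C/\rho^2\le p
\]
for a large enough constant $\rho$. Altogether,
\begin{equation}\label{eq:inside}
\PP_n\big(N(t)\in\Delta_\rho\big)\ge2p.
\end{equation}

Suppose now that $|n|>LK$, and let $\tau$ be the first time at which $|N|\le LK$. For $s\ge0$ put $\widehat D(s)=\inf\{D_{\min}(r):r\ge\max(s,L)\}$, a nondecreasing function. By (H5), $D_{\min}$ is eventually nondecreasing, so $\widehat D=D_{\min}$ for large $s$. By (H1) and compactness, $\widehat D(0)>0$. Hence
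\[
U(n)=2\int_0^{|n|/K}\frac{\dd s}{\widehat D(s)}
\]
is a concave function of $|n|$, bounded by a constant. By concavity and (H4),
\[
\gen U(n)\le2\,\frac{|B(x)|-|D(x)|}{\widehat D(|x|)}\le-1\qquad\text{whenever }|x|>L.
\]
So \eqref{eq:dynkin} gives $\EE_n[\tau]\le C$, and $\PP_n(\tau\le\log K)\ge\frac12$ for large $K$. Moreover $|N(\tau)|=\lfloor LK\rfloor>0$. The strong Markov property at $\tau$ and \eqref{eq:inside} prove the lemma with $a=1+2/\gamma$.\qed

\subsection{Proof of Lemma \ref{lem:overlap}}

Let $S$ be the random walk on $\Z^d$ that jumps by $v$ at the constant rate $Kq_v(x^*)$. By (H2), its coordinates are independent symmetric simple random walks.

\emph{Step 1: the estimate for the walk.} Start two copies $S,S'$ from $n,n'\in\Delta_\rho$, and use the classical Ornstein coupling \cite{lindvall}: independently for each $j$, the coordinates $S_j$ and $S_j'$ move independently until they meet, and together afterwards. Until they meet, their difference is a simple random walk that jumps in each direction at rate $2KB_j(x^*)$. It starts within $2\rho\sqrt K$ of $0$ and cannot jump over $0$. So the probability of meeting by time $1$ is at least the probability that such a walk, started from $0$, is at least $2\rho\sqrt K$ at time $1$. By the central limit theorem, the latter has a positive limit as $K\to\infty$. Hence there is a constant $\delta>0$ such that, for large $K$,
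\[
\PP\big(S(1)=S'(1)\big)\ge3\delta.
\]
By Kolmogorov's maximal inequality, each copy leaves $\Delta_{\rho'}$ by time $1$ with probability at most $C/(\rho'-\rho)^2$. Fix a constant $\rho'>\rho$ for which this is at most $\delta$, and define
\[
w_A(t,y)=\PP\big(S(t)\in A,\ S(s)\in\Delta_{\rho'}\text{ for all }s\le t\ \big|\ S(0)=y\big).
\]
With probability at least $\delta$, both copies stay in $\Delta_{\rho'}\subset E$ and end at the same point. That point lies in $A$ or in $E\setminus A$, so
\begin{equation}\label{eq:walk}
w_A(1,n)+w_{E\setminus A}(1,n')\ge\delta.
\end{equation}

\emph{Step 2: from the walk to the process.} The function $w=w_A$ vanishes outside $\Delta_{\rho'}$, and inside it solves the backward equation $\partial_tw=K\sum_vq_v(x^*)\nabla_vw$. On $\Delta_{\rho'}$ the Lipschitz property gives $|q_v(x)-q_v(x^*)|\le C/\sqrt K$, and in particular $q_v(x)\ge q_v(x^*)/2>0$ for large $K$. Using $\nabla_v(w^2)=2w\nabla_vw+(\nabla_vw)^2$ and completing the square, we obtain on $\Delta_{\rho'}$
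\begin{equation}\label{eq:square}
\begin{aligned}
(\gen-\partial_t)(w^2)&=K\sum_v\Big[q_v(x)(\nabla_vw)^2+2\big(q_v(x)-q_v(x^*)\big)\,w\,\nabla_vw\Big]\\
&\ge-K\sum_v\frac{\big(q_v(x)-q_v(x^*)\big)^2}{q_v(x)}\;w^2\ \ge\ -\kappa\,w^2,
\end{aligned}
\end{equation}
where $\kappa>0$ is a constant. Outside $\Delta_{\rho'}$ the inequality $(\gen-\partial_t)(w^2)\ge-\kappa w^2$ also holds, since there $w=0$ and $\gen(w^2)\ge0$. As $w$ has finite support in space, Dynkin's formula shows that $s\mapsto\e^{\kappa s}\,\EE_n[w(1-s,N(s))^2]$ is nondecreasing on $[0,1]$. Comparing $s=1$ with $s=0$ gives
\[
\PP_n\big(N(1)\in A\big)\ge\e^{-\kappa}\,w_A(1,n)^2.
\]
The same holds for $n'$ and $E\setminus A$. Adding the two inequalities and using \eqref{eq:walk}, we obtain the lemma with $\eps_1=\e^{-\kappa}\delta^2/2$.\qed

\medskip
This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

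\subsection{The upper bound}

Integrate the estimate of Lemma \ref{lem:local} against $\qsd_K$, at time $t=\e^{\eta K}$. By \eqref{eq:lambda} this gives $\e^{-\lambda_0t}\,\qsd_K(\Delta_\rho)\ge p$. Therefore
\begin{equation}\label{eq:upper}
\lambda_0\le\e^{-\eta K}\log(1/p)\qquad\text{and}\qquad\qsd_K(\Delta_\rho)\ge p,
\end{equation}
and we may take $d_2=\eta/2$.

\subsection{The lower bound}

By (H1), (H4) and (H6), there is a constant $\zeta>2$ such that $|B|\le(\zeta-2)|D|$ on $\R_+^d$. The function $f(n)=1-\zeta^{-|n|}$ takes values in $[0,1]$, and on $\Z_+^d$
\begin{align*}
\gen f(n)&=K\zeta^{-|n|}\big((1-\zeta^{-1})|B(x)|-(\zeta-1)|D(x)|\big)\\
&\le-K\zeta^{-|n|}|D(x)|\le-\xi\,\zeta^{-RK}\,\un_{\Delta_\rho}(n).
\end{align*}
Apply \eqref{eq:dynkin} with $A=\emptyset$, integrate against $\qsd_K$ and let $t\to\infty$. With \eqref{eq:lambda} and \eqref{eq:upper} we get
\[
1\ge p\,\xi\,\zeta^{-RK}\int_0^\infty\e^{-\lambda_0s}\,\dd s.
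\]
Thus $\lambda_0\ge p\,\xi\,\zeta^{-RK}$, and we may take $d_1=R\log\zeta+\eta$.\qed

\section{Proofs of Theorems \ref{thm:mixture} and \ref{thm:spectrum}}\label{sec:spectrum}

Let $u_t=\e^{\lambda_0t}h_t$. Then $\qsd_K(u_t)=1$, so \eqref{eq:harnack} gives $c_0\le u_t\le1/c_0$. By the definition of $\Phi_t$, for every bounded $f$,
\begin{equation}\label{eq:factor}
\e^{\lambda_0t}P_tf(n)=u_t(n)\,\Phi_t(\delta_n)(f).
\end{equation}
Theorem \ref{thm:main} gives $\|\Phi_t(\delta_n)-\qsd_K\|_{\tv}\le C\e^{-\omega t}$. Taking $f=u_s$ in \eqref{eq:factor}, we find
\[
|u_{t+s}(n)-u_t(n)|=u_t(n)\,\big|\Phi_t(\delta_n)(u_s)-\qsd_K(u_s)\big|\le C\e^{-\omega t}.
\]
So $u_t$ converges uniformly to a function $\vp_K$, and $\|u_t-\vp_K\|_\infty\le C\e^{-\omega t}$. In the limit, $\qsd_K(\vp_K)=1$ and $\vp_K\ge c_0>c$, and the identity $P_su_t=\e^{-\lambda_0s}u_{t+s}$ becomes $P_s\vp_K=\e^{-\lambda_0s}\vp_K$.

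We also have $\vp_K\le\e^{\lambda_0t}+C\e^{-\omega t}$ for every $t$. Choose $t=K^2$ and use $\lambda_0\le\e^{-d_2K}$. This gives $\vp_K\le1+\e^{-\eta'K}$ for large $K$, with $\eta'=d_2/2$. Finally, replacing both factors on the right of \eqref{eq:factor} by their limits yields
\begin{equation}\label{eq:rankone}
\big\|P_tf-\e^{-\lambda_0t}\,\qsd_K(f)\,\vp_K\big\|_\infty\le C\e^{-\omega t}\|f\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
Put $p_K=\vp_K\wedge1$, so that $c<p_K\le1$ and $|\vp_K-p_K|\le\e^{-\eta'K}$. We are comparing two probability measures on $E\cup\{0\}$, so by passing to complements it suffices to consider sets $A\subset E$. For these the bound follows from \eqref{eq:rankone} with $f=\un_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The properties of $\vp_K$ have just been proved. For $\Re z>0$ the resolvent is given, at each point of $E$, by
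\[
\int_0^\infty\e^{-zt}P_tf\,\dd t=\frac{\qsd_K(f)\,\vp_K}{z+\lambda_0}+\int_0^\infty\e^{-zt}\big(P_tf-\e^{-\lambda_0t}\,\qsd_K(f)\,\vp_K\big)\,\dd t.
\]
By \eqref{eq:rankone}, the last integral defines a bounded operator on $\ell^\infty(E)$ that is analytic in $\{\Re z>-\omega\}$. Since $\lambda_0<\omega$ for large $K$, the theorem follows.
\end{proof}

\end{document}
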